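\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bJ}{\mathbb J}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On reduced arc spaces of toric plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reduced arc space of the curve $x^n=y^m$ for all coprime $m$ and $n$. The nilradical of the arc ring is finitely generated as a differential ideal. We write down the generators and prove that their minimal number is the rational Catalan number. We also find a monomial basis and the graded character of the reduced arc ring. This settles the finite generation question of Kpognon and Sebag for all weighted homogeneous plane curve singularities. The smallest case is a conjecture of Arakawa and Linshaw.
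\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be the plane curve $x^n=y^m$ over an algebraically closed field $\Bbbk$ of characteristic zero, where $m,n\ge2$ are coprime. It is an affine toric variety with coordinate ring $R=\Bbbk[u^m,u^n]$. To obtain its arc space one substitutes the series $x(s)=\sum_{k\ge0}x_ks^k$ and $y(s)=\sum_{k\ge0}y_ks^k$ into the equation. Thus the arc ring $J^\infty(R)$ is the quotient of
\[
\bJ=\Bbbk[x_0,x_1,\dots,y_0,y_1,\dots]
\]
by the coefficients of $x(s)^n-y(s)^m$. These coefficients generate the differential ideal $[x^n-y^m]$ for the derivation $\partial$ induced by $d/ds$. We denote its radical by $\cI$, so that the reduced arc ring is $J^\infty_\red(R)=\bJ/\cI$.

The curves $V$ are the basic examples of varieties with non-reduced arc spaces. For instance,
\[
\omega=m\,xy'-n\,x'y=m\,x_0y_1-n\,x_1y_0
\]
is a nonzero nilpotent element of $J^\infty(R)$. Sebag \cite{Se} showed that the arc scheme of a plane curve is reduced only if the curve is smooth. Kpognon and Sebag asked whether the nilradical of an arc ring is finitely generated as a differential ideal, and whether generators can be written down (see \cite{KS} and \cite[Section 3]{AL}). Finite generation is known to fail for $xy=0$. For weighted homogeneous plane curves the part of the radical of differential order at most one was found in \cite{CS1}. An algorithm for any fixed order is given in \cite{CS2}, and local questions are studied in \cite{BH}. For the ordinary cusp, Arakawa and Linshaw \cite{AL} found two nilpotent elements in their study of the $\mathcal W_3$-algebra and conjectured that these generate the nilradical.

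Dumanski, Feigin, Makedonskyi and Makhlin \cite{DFMM} posed two problems about the reduced arc ring of a toric variety:
\begin{itemize}
\item to give its defining relations;
\item to compute its graded character.
\end{itemize}
They solved both for a family of normal toric cones which includes the Veronese curves of \cite{DF}. In that family the relations are quadratic and the dual graded components are free over rings of symmetric polynomials. For $V$ there are minimal relations of higher degree, and the dual components are coordinate rings of varieties which in general are not equidimensional (Remark \ref{rootloci}). In this paper we solve both problems for all the curves $V$.

We begin with the relations. Consider two monic polynomials
\[
X=s^n+a_2s^{n-2}+\dots+a_n,\qquad Y=s^m+b_2s^{m-2}+\dots+b_m,
\]
and let $E^0$ be the quotient of $\Bbbk[a_2,\dots,a_n,b_2,\dots,b_m]$ by the coefficients of $X^m-Y^n$. This ring was introduced by Fantechi, G\"ottsche and van Straten \cite{FGS}. Its dimension is the rational Catalan number
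\[
C_{m,n}=\frac1{m+n}\binom{m+n}{m}.
\]
Let $\Res(X,x)\in\bJ\otimes E^0$ be the product of the values of $x(s)$ at the roots of $X$, and define $\Res(Y,y)$ in the same way.

\begin{mainthm}\label{A}
The differential ideal $\cI$ is minimally generated by $\omega$ and the coefficients of
\[
\Res(X,x)-\Res(Y,y)
\]
with respect to a basis of $E^0$. The minimal number of differential generators of the nilradical of $J^\infty(R)$ is $C_{m,n}$.
\end{mainthm}

By Beauville's computation \cite{B}, the number of generators is therefore the Euler characteristic of the compactified Jacobian of a rational curve whose only singularity is $x^n=y^m$. The first case gives the following.

\begin{cor*}
The conjecture of Arakawa and Linshaw holds:
\[
\sqrt{[x^3-y^2]}=[\,x^3-y^2,\ 2xy'-3x'y,\ 4y'^2-9xx'^2\,].
\]
\end{cor*}

Next we describe a basis. A sequence of integers $\alpha=(\alpha_1\ge\dots\ge\alpha_j\ge0)$ is called \emph{admissible} if
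\[
\alpha_r-\alpha_{r+m-1}\ge n+1\qquad\text{for }1\le r\le j-m+1.
\]
We write $|\alpha|$ for the sum of its entries and $\ell(\alpha)$ for the number of nonzero entries. In the graded character, $x_k$ contributes $z^mq^k$ and $y_k$ contributes $z^nq^k$.

\begin{mainthm}\label{B}
The monomials $x_{\beta_1}\cdots x_{\beta_i}\,y_{\alpha_1}\cdots y_{\alpha_j}$ with $\alpha$ admissible and $\beta_1\ge\dots\ge\beta_i\ge\ell(\alpha)$ form a basis of $J^\infty_\red(R)$. Consequently,
\[
\ch J^\infty_\red(R)=\sum_{j\ge0}\ \sum_{\substack{\alpha=(\alpha_1,\dots,\alpha_j)\\ \text{admissible}}}
\frac{z^{nj}q^{|\alpha|}}{\prod_{k\ge\ell(\alpha)}(1-z^mq^k)}.
\]
\end{mainthm}

The left-hand side is symmetric in $m$ and $n$, so we also obtain a family of partition identities. Finally, the results apply to other curves.

\begin{mainthm}\label{C}
Let $C$ be a reduced affine curve, each of whose singularities is formally isomorphic to a weighted homogeneous plane curve singularity. The nilradical of the arc ring of $C$ is finitely generated as a differential ideal if and only if $C$ is unibranch at every point.
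\end{mainthm}

We do not know whether finite generation holds for arbitrary unibranch curves.

Let us indicate the method and its sources. As in \cite{DFMM}, we realize functionals on the reduced arc ring by symmetric functions. Here they are evaluated at the weighted power sums $\frac mn\sum s_r^k+\sum t_l^k$. Sergeev and Veselov \cite{SV1,SV2} described the algebra generated by such sums in terms of Jack polynomials when the Jack parameter is generic. Our parameter $-n/m$ is one of the exceptional values, where Jack polynomials have poles and the picture is more complicated (see \cite{KMSV}). The key observation is that one should treat together all numbers of variables $s_r,t_l$ which contribute to a given degree. The only Jack polynomials needed are then the one-row ones and the admissible ones, which Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} proved to be regular. This gives the linear independence in Theorem \ref{B}. The spanning property comes from a determinantal consequence of $\omega$ and from the Hilbert series of $E^0$.

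Section \ref{Prelim} fixes notation and recalls the facts we use about Jack polynomials. Linear independence is proved in Section \ref{Dual}. In Section \ref{Rel} we construct the relations and prove Theorems \ref{A} and \ref{B}. Section \ref{Other} contains the proof of Theorem \ref{C} and an extension of Theorem \ref{A} to toric hypersurfaces of any dimension. Examples and partition identities are given in Section \ref{Ex}.

\section{Preliminaries}\label{Prelim}

In Sections \ref{Prelim}--\ref{Rel} the coprime integers $m\ge2$ and $n\ge1$ are fixed. The assumption $n\ge2$ is needed only for the minimality statements in Theorem \ref{A}. We write $(q)_k=(1-q)\cdots(1-q^k)$.

\subsection{Arc rings}
The ring $\bJ$ has the derivation $\partial x_k=(k+1)x_{k+1}$, $\partial y_k=(k+1)y_{k+1}$. We abbreviate $x=x_0$, $y=y_0$ and $g'=\partial g$. For $S\subset\bJ$, the ideal generated by all derivatives of the elements of $S$ is denoted by $[S]$.

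We use two gradings. The \emph{degree} of $x_k$ is $m$ and the degree of $y_k$ is $n$. The \emph{weight} of both $x_k$ and $y_k$ is $k$. There are finitely many monomials of any given degree and weight. The component of degree $a$ of a graded space $M$ is denoted by $M[a]$.

Consider the homomorphism
\[
\eta:\bJ\to\Bbbk[u_0,u_1,\dots],\qquad x(s)\mapsto u(s)^m,\quad y(s)\mapsto u(s)^n,
\]
where $u(s)=\sum u_ks^k$. The following fact is well known (cf.\ \cite{AL,DFMM}).

\begin{lem}\label{kernel}
One has $\cI=\ker\eta$. In particular, $\cI$ is a prime differential ideal, homogeneous for both gradings.
\end{lem}
\begin{proof}
The ideal $\ker\eta$ is prime and contains $[x^n-y^m]$. Any prime ideal containing $[x^n-y^m]$ is the kernel of a homomorphism to a field $K$, given by series $A,B\in K[[s]]$ with $A^n=B^m$. If they are nonzero, choose integers with $am+bn=1$ and put $U=A^aB^b$. Then $U^m=A$ and $U^n=B$, so $U\in K[[s]]$. If $A=B=0$, put $U=0$. In both cases the homomorphism factors through $\eta$.
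\end{proof}

\subsection{Standard monomials}
Let $\Pi_j$ be the set of integer sequences $\alpha_1\ge\dots\ge\alpha_j\ge0$. Each monomial in $\bJ$ is uniquely written as
\[
x_\beta y_\alpha=x_{\beta_1}\cdots x_{\beta_i}\,y_{\alpha_1}\cdots y_{\alpha_j},\qquad\beta\in\Pi_i,\ \alpha\in\Pi_j.
\]
We call $(i,j)$ its \emph{type}. The types occurring in the same degree have the form $(i+kn,j-km)$ with $k\in\mathbb Z$.

\begin{dfn}
The monomial $x_\beta y_\alpha$ is standard if $\alpha$ is admissible and every entry of $\beta$ is at least $\ell(\alpha)$.
\end{dfn}

We will repeatedly use that an admissible $\alpha\in\Pi_j$ satisfies
\begin{equation}\label{gap}
\alpha_r-\alpha_{r'}\ge k(n+1)\qquad\text{whenever }1\le r\le r'\le j\text{ and }r'-r\ge k(m-1).
\end{equation}

The monomials of a given degree are ordered as follows. If $x_\beta y_\alpha$ and $x_{\tilde\beta}y_{\tilde\alpha}$ have types $(i,j)$ and $(\tilde\imath,\tilde\jmath)$, then $x_\beta y_\alpha\prec x_{\tilde\beta}y_{\tilde\alpha}$ means that
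\begin{itemize}
\item either $j>\tilde\jmath$,
\item or $j=\tilde\jmath$ and the concatenation $(\beta,\alpha)$ is lexicographically smaller than $(\tilde\beta,\tilde\alpha)$.
\end{itemize}
To compare two elements of $\Pi_j$ lexicographically, one compares the multiplicities of the largest integer whose multiplicities differ. Hence $\prec$ is preserved under multiplication by a monomial. The \emph{initial monomial} of a nonzero homogeneous polynomial is the \emph{smallest} monomial occurring in it.

\subsection{Jack polynomials}
Let $\Lambda=\bQ[p_1,p_2,\dots]$ be the ring of symmetric functions, $p_k$ being the power sums. Let $P_\kappa,Q_\kappa\in\Lambda\otimes\bQ(\theta)$ be the Jack functions, where $\theta$ is the inverse of the parameter used in \cite[VI.10]{M}. The following facts can be found in \cite[Chapter VI]{M}, except for the absence of denominators in (J4), for which see \cite{KnS}.
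\begin{itemize}
\item[(J1)] The polynomial $P_\kappa(t_1,\dots,t_j)$ vanishes if $\ell(\kappa)>j$. Otherwise its lexicographically largest monomial is $t^\kappa$, with coefficient $1$.
\item[(J2)] For any number $b$ of variables,
\[
\sum_\kappa P_\kappa(w_1,\dots,w_b)\,Q_\kappa=\prod_{r=1}^b\exp\Big(\theta\sum_{k\ge1}\frac{p_kw_r^k}{k}\Big).
\]
\item[(J3)] The product of $P_\mu$ with an elementary symmetric function is a linear combination of the $P_\kappa$ with $0\le\kappa_r-\mu_r\le1$ for all $r$. If $\ell(\mu)\le b$, then in $b$ variables $w_1\cdots w_b\,P_\mu(w)=P_{\mu+(1^b)}(w)$.
\item[(J4)] Put $c_\kappa=\prod(a+\theta l+\theta)$ and $c'_\kappa=\prod(a+\theta l+1)$. The products run over the boxes of $\kappa$, and $a,l$ are the arm and leg lengths of a box. Then
\[
c_\kappa P_\kappa=c'_\kappa Q_\kappa\in\Lambda\otimes\bQ[\theta,\theta^{-1}].
\]
\end{itemize}
We set $\theta_0=-n/m$. Our admissible sequences are the $(m-1,n+1)$-admissible partitions of \cite{FJMM}. The next lemma is essentially contained in \cite[Section 2]{FJMM}.

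\begin{lem}\label{regular}
Suppose that the nonzero parts of $\kappa$ form an admissible sequence. Then $P_\kappa$ and $Q_\kappa$ are regular at $\theta_0$, and their values there differ by a nonzero factor.
\end{lem}
\begin{proof}
By (J4) it suffices to show that $c_\kappa c'_\kappa$ does not vanish at $\theta_0$. A vanishing factor would come from a box with $(a,l)=(kn,km-1)$ or $(a,l)=(kn-1,km)$ for some $k\ge1$. In both cases $a\le kn$ and $l\ge k(m-1)$. If the box is in row $r$ and column $e$, then $\kappa_{r+l}\ge e$. By \eqref{gap},
\[
a=\kappa_r-e\ge\kappa_r-\kappa_{r+l}\ge k(n+1),
\]
a contradiction.
\end{proof}

\section{Symmetric functions and dual spaces}\label{Dual}

\subsection{Functionals on the reduced arc ring}
For $i,j\ge0$ define the homomorphism
\[
\varphi_{i,j}:\Lambda\to\Bbbk[s_1,\dots,s_i,t_1,\dots,t_j],\qquad
p_k\mapsto\frac mn\sum_{r=1}^is_r^k+\sum_{l=1}^jt_l^k.
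\]

\begin{lem}\label{functional}
For each $F\in\Lambda$ there is a linear functional $\xi_F$ on $\bJ$, vanishing on $\cI$, whose value on $x_\beta y_\alpha$ is the coefficient of $s^\beta t^\alpha$ in $\varphi_{i,j}(F)$. Here $(i,j)$ is the type of the monomial.
\end{lem}
\begin{proof}
Let $\varepsilon:\bJ\to\Bbbk[v_1,v_2,\dots]$ be the composition of $\eta$ with the substitution $u(s)=\exp\big(\frac1n\sum_{k\ge1}v_ks^k\big)$. Then $\varepsilon(\cI)=0$ and
\[
\varepsilon\big(x(s_1)\cdots x(s_i)\,y(t_1)\cdots y(t_j)\big)=\exp\Big(\sum_{k\ge1}v_k\,\varphi_{i,j}(p_k)\Big).
\]
Let $D_F$ be the differential operator obtained from $F$ by replacing $p_k$ with $\partial/\partial v_k$, and put $\xi_F(g)=(D_F\,\varepsilon(g))|_{v=0}$. Applied coefficientwise, $\xi_F$ takes $x(s_1)\cdots y(t_j)$ to $\varphi_{i,j}(F)$.
\end{proof}

\begin{rem}\label{rootloci}
The map $\varepsilon$ is injective on $J^\infty_\red(R)[a]$, so the $\xi_F$ span the graded dual of this component. The dual is therefore the coordinate ring of the variety of monic polynomials of degree $a$ which can be written as $A^mB^n$. This variety has an irreducible component of dimension $i+j$ for each solution of $mi+nj=a$ in nonnegative integers. Theorem \ref{B} computes its Hilbert series.
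\end{rem}

\subsection{Jack polynomials in two groups of variables}
Over $\bQ(\theta)$ consider the homomorphism
\[
\varphi^\theta_{i,j}:p_k\mapsto-\theta^{-1}\sum_{r=1}^is_r^k+\sum_{l=1}^jt_l^k.
\]
It specializes to $\varphi_{i,j}$ at $\theta=\theta_0$. Up to normalization, the $\varphi^\theta_{i,j}(Q_\kappa)$ are the super-Jack polynomials studied in \cite{SV2}. We need two of their known properties and include a proof.

\begin{lem}\label{super}
\hfill
\begin{itemize}
\item[(a)] If $\kappa_{j+1}>i$, then $\varphi^\theta_{i,j}(Q_\kappa)=0$.
\item[(b)] Let $\ell(\mu)=b$ and $\kappa=(\mu_1+i,\dots,\mu_b+i)$. Then $\varphi^\theta_{i,j}(Q_\kappa)$ has degree at most $b$ in each $s_r$. The coefficient of $(s_1\cdots s_i)^b$ in it is $(-1)^{ib}Q_\mu(t_1,\dots,t_j)$.
\end{itemize}
\end{lem}
\begin{proof}
Applying $\varphi^\theta_{i,j}$ to (J2) with $w=(w_1,\dots,w_b)$, we get
\begin{equation}\label{cauchy}
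\sum_\kappa P_\kappa(w)\,\varphi^\theta_{i,j}(Q_\kappa)
=\prod_{r=1}^i\prod_{k=1}^b(1-s_rw_k)\cdot\sum_{\ell(\nu)\le j}P_\nu(w)\,Q_\nu(t_1,\dots,t_j).
\end{equation}
The $P_\kappa(w)$ with $\ell(\kappa)\le b$ are linearly independent. By (J3), the right-hand side involves only those with $\kappa_{j+1}\le i$. Taking $b=\ell(\kappa)$ proves (a).

The right-hand side of \eqref{cauchy} has degree at most $b$ in each $s_r$. By (J3), its coefficient at $(s_1\cdots s_i)^b$ equals $(-1)^{ib}\sum_{\ell(\nu)\le b}P_{\nu+(i^b)}(w)\,Q_\nu(t_1,\dots,t_j)$. This proves (b).
\end{proof}

\subsection{Linear independence}

\begin{prop}\label{independent}
A standard monomial is never the initial monomial of a homogeneous element of $\cI$. In particular, the standard monomials are linearly independent modulo $\cI$.
\end{prop}
\begin{proof}
Let $M=x_\beta y_\alpha$ be standard of type $(i,j)$. We construct $F\in\Lambda$ such that $\xi_F(M)\ne0$, while $\xi_F$ vanishes on all monomials of the same degree which are larger than $M$. Since $\xi_F(\cI)=0$, this suffices.

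Put $b=\ell(\alpha)$, $\kappa=(\alpha_1+i,\dots,\alpha_b+i)$ and $\beta_{i+1}=b$. Define
\[
F=\Big(Q_\kappa\prod_{r=1}^iQ_{(r)}^{\,\beta_r-\beta_{r+1}}\Big)\Big|_{\theta=\theta_0}.
\]
The exponents are nonnegative because $M$ is standard. The specialization exists, since $Q_\kappa$ is regular by Lemma \ref{regular} and $Q_{(r)}$ is polynomial in $\theta$ by (J2).

First consider monomials of type $(i,j)$. Order the monomials in $s,t$ lexicographically, with $s_1>\dots>s_i>t_1>\dots>t_j$. By Lemma \ref{super}(b), Lemma \ref{regular} and (J1), the largest monomial of $\varphi^\theta_{i,j}(Q_\kappa)$ at $\theta=\theta_0$ is $(s_1\cdots s_i)^bt^\alpha$. Further, $\varphi^\theta_{i,j}(Q_{(r)})$ is the coefficient of $w^r$ in
\[
\prod_{k=1}^i(1-s_kw)\prod_{l=1}^j(1-t_lw)^{-\theta}.
\]
For $r\le i$ its largest monomial is $s_1\cdots s_r$, with coefficient $(-1)^r$. Hence the largest monomial of $\varphi_{i,j}(F)$ is $s^\beta t^\alpha$. By Lemma \ref{functional}, $\xi_F(M)\ne0$ and $\xi_F$ vanishes on the larger monomials of type $(i,j)$.

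The remaining larger monomials have types $(i+kn,j-km)$ with $k\ge1$ and $km\le j$. Since $km-1\ge k(m-1)$, inequality \eqref{gap} gives
\[
\alpha_{j-km+1}\ge\alpha_j+k(n+1)>kn.
\]
Therefore $j-km+1\le b$ and $\kappa_{j-km+1}>i+kn$. By Lemma \ref{super}(a), $\varphi_{i+kn,\,j-km}(F)=0$.
\end{proof}

\section{Relations in the reduced arc ring}\label{Rel}

\subsection{The quadratic relation}
It is immediate that $\eta(\omega)=0$. The ideal $[\omega]$ is generated by the coefficients of $s\big(m\,x(s)y'(s)-n\,x'(s)y(s)\big)$, that is, by
\[
\omega_N=\sum_{r=0}^N\big(m(N-r)-nr\big)\,x_ry_{N-r},\qquad N\ge1.
\]
The next lemma is an analogue of Levi's reduction modulo $[xy]$ \cite{L} and of the leading term estimate in \cite{SV1}. Some coefficients of $\omega_N$ vanish, and admissibility is what allows us to avoid them.

\begin{lem}\label{levi}
If $\alpha$ is admissible and $0\le b<\ell(\alpha)$, then $x_by_{\alpha_1}\cdots y_{\alpha_{b+1}}$ is the initial monomial of a bihomogeneous element of $[\omega]$.
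\end{lem}
\begin{proof}
For $0\le k\le b$ put $\gamma_k=\alpha_{b+1-k}$ and $N_k=\gamma_k+k$. Then $1\le\gamma_0\le\dots\le\gamma_b$. Consider the square matrix $T$ with entries
\[
T_{k,r}=\big(m(N_k-r)-nr\big)\,y_{N_k-r},\qquad0\le k,r\le b,
\]
where $y_l=0$ for $l<0$. Let $D_k$ be the cofactor of $T_{k,b}$. Then
\[
\sum_{k=0}^bD_k\,\omega_{N_k}=x_b\det T+\sum_{r>b}x_rh_r,
\]
where the $h_r$ are polynomials in the $y_l$. The monomials containing $x_r$ with $r>b$ are larger than those containing $x_b$. So it remains to find the initial monomial of $\det T$.

A permutation $\sigma$ contributes a multiple of $\prod_ky_{\gamma_k+k-\sigma(k)}$. Suppose $\sigma\ne\mathrm{id}$, and let $k$ be the largest index moved by $\sigma$, so that $\sigma(k)<k$. After the common factor $y_{\gamma_{k+1}}\cdots y_{\gamma_b}$ is cancelled, this monomial contains a variable with subscript greater than $\gamma_k$, and $y_{\gamma_0}\cdots y_{\gamma_k}$ does not. Thus the monomial of $\sigma$ is strictly larger than $y_{\gamma_0}\cdots y_{\gamma_b}$.

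The coefficient of $y_{\gamma_0}\cdots y_{\gamma_b}$ in $\det T$ is therefore $\prod_{k=0}^b(m\gamma_k-nk)$. If a factor vanishes, then $k=em$ and $\gamma_k=en$ for some $e\ge0$. But \eqref{gap} gives $\gamma_{em}\ge\gamma_0+e(n+1)>en$. Hence the coefficient is nonzero.
\end{proof}

\subsection{The resultant relations}
It is convenient to allow subleading coefficients in $X$ and $Y$. Put
\[
X=s^n+a_1s^{n-1}+\dots+a_n,\qquad Y=s^m+b_1s^{m-1}+\dots+b_m.
\]
Let $E$ be the quotient of $\Bbbk[a_1,\dots,a_n,b_1,\dots,b_m]$ by the coefficients of $X^m-Y^n$. We grade it by giving $a_k$ and $b_k$ weight $k$. In $E$ one has $a_1/n=b_1/m$, and $E^0=E/(a_1)$. In this subsection the images of $X,Y$ in $E^0[s]$ are denoted by $X^0,Y^0$. The formulas
\begin{equation}\label{shift}
X(s)=X^0(s-c),\qquad Y(s)=Y^0(s-c),\qquad c=-a_1/n
\end{equation}
identify $E$ with the polynomial ring $E^0[c]$. The following computation goes back to \cite{FGS}; see also \cite[Section 3]{G}.

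\begin{lem}\label{E}
The ring $E$ is generated by $b_1,\dots,b_m$, and its Hilbert series is
\[
\frac{(q)_{m+n-1}}{(q)_m(q)_n}.
\]
In particular, $\dim E^0=C_{m,n}$ and the top weight in $E^0$ is $(m-1)(n-1)$.
\end{lem}
\begin{proof}
The first claim follows from the equality $1+\sum a_ks^{-k}=(1+\sum b_ks^{-k})^{n/m}$ in $E[[s^{-1}]]$.

Over any $\Bbbk$-algebra, $X^m/Y^n$ is a power series in $s^{-1}$ with constant term $1$. It equals $1$ exactly when its logarithmic derivative vanishes. So the ideal of $E$ is generated by the coefficients of $mX'Y-nXY'$. These are $m+n-1$ polynomials of weights $1,\dots,m+n-1$ in $m+n$ variables.

At a $\Bbbk$-point, every root of $X^m=Y^n$ has multiplicity divisible by $mn$. Hence $X=(s-c)^n$ and $Y=(s-c)^m$, so $E$ has Krull dimension one. Thus $E$ is a complete intersection, which gives its Hilbert series. The series of $E^0$ is obtained by multiplying by $1-q$.
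\end{proof}

Each weight component of $x(s_1)\cdots x(s_n)$ is a symmetric polynomial in $s_1,\dots,s_n$ with coefficients in $\bJ$. Expressing it through the coefficients of $X=\prod(s-s_r)$ defines $\Res(X,x)$, as an element of the completion of $\bJ\otimes E$ by weight. We define $\Res(Y,y)$ likewise and set
\[
\rho=\Res(X,x)-\Res(Y,y),\qquad\rho^0=\Res(X^0,x)-\Res(Y^0,y)\in\bJ\otimes E^0.
\]
Let $\cR\subset\bJ[mn]$ consist of the elements $(1\otimes\lambda)\rho$, where $\lambda$ runs over the graded dual $E^*$. Define $\cR^0$ in the same way from $\rho^0$.

\begin{prop}\label{resultant}
\hfill
\begin{itemize}
\item[(a)] One has $\cR\subset\cI$.
\item[(b)] As graded spaces, $\cR\simeq E^*$ and $\cR^0\simeq(E^0)^*$. Moreover, $\cR=\bigoplus_{k\ge0}\partial^k\cR^0$.
\item[(c)] Every $y_\alpha$ with $\alpha\in\Pi_m$ and $\alpha_1-\alpha_m\le n$ is the initial monomial of a bihomogeneous element of $\cR$.
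\end{itemize}
\end{prop}
\begin{proof}
(a) The product over the roots is multiplicative in both arguments. Therefore
\[
\eta(\rho)=\Res(X,u^m)-\Res(Y,u^n)=\Res(X^m,u)-\Res(Y^n,u)=0.
\]

(b) The coefficients of the $y_\alpha$ in $\Res(Y,y)$ are the monomial symmetric polynomials in the roots of $Y$. They span $E$ by Lemma \ref{E}, so the map $\lambda\mapsto(1\otimes\lambda)\rho$ is injective. By \eqref{shift} and Taylor's formula, $\rho=\sum_kc^k\partial^k\rho^0/k!$. The remaining claims follow from $E=\bigoplus_kc^kE^0$.

(c) In a finite-dimensional space of polynomials, the number of distinct initial monomials equals the dimension. So the initial monomials of $\cR$, counted by weight, have the generating function given in Lemma \ref{E}. None of them is standard, by (a) and Proposition \ref{independent}.

A monomial of degree $mn$ has type $(n,0)$ or $(0,m)$. The non-standard ones are exactly the $y_\alpha$ with $\alpha_1-\alpha_m\le n$. Such an $\alpha$ is determined by $\alpha_m\ge0$ and a partition with at most $m-1$ parts, each at most $n$. The generating function of these monomials is thus
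\[
\frac1{1-q^m}\cdot\frac{(q)_{m+n-1}}{(q)_{m-1}(q)_n}=\frac{(q)_{m+n-1}}{(q)_m(q)_n}.
\]
The two generating functions agree, so every non-standard monomial of degree $mn$ is an initial monomial of $\cR$.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}
Put $\cI'=[\omega,\cR^0]$. By Proposition \ref{resultant}, $\cR\subset\cI'\subset\cI$.

Let $x_\beta y_\alpha$ be a non-standard monomial. If $\alpha$ is not admissible, this monomial is divisible by one of the monomials in Proposition \ref{resultant}(c). If $\alpha$ is admissible, then some entry $b$ of $\beta$ is less than $\ell(\alpha)$, and the monomial is divisible by the one in Lemma \ref{levi}. In both cases $x_\beta y_\alpha$ is congruent modulo $\cI'$ to a linear combination of larger monomials of the same degree and weight.

There are finitely many such monomials, so the standard monomials span $\bJ/\cI'$. By Proposition \ref{independent} they are linearly independent in $\bJ/\cI$. Hence $\cI'=\cI$ and the standard monomials form a basis. Summing over $\beta$ for a fixed $\alpha$ gives the character formula. This proves Theorem \ref{B} and the generation statement of Theorem \ref{A}.

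Now let $n\ge2$, so that $m+n<mn$. Let $\bJ_+$ be the ideal generated by all the variables, and put
\[
G=\cI/(\bJ_+\cI+\partial\cI).
\]
Every set of differential generators of $\cI$ spans $G$. Since $\cI=\cI'$, the ideal $\cI$ is zero in degrees below $m+n$, and $\cI[m+n]$ has the basis $\partial^k\omega$, $k\ge0$. Each monomial occurring in an element of $[\omega]$ contains both an $x$-variable and a $y$-variable. Hence $[\omega]$ is zero in degree $mn$. It follows that $\cI[mn]=\cR$ and $(\bJ_+\cI)[mn]=0$. By Proposition \ref{resultant}(b),
\[
G\simeq\Bbbk\,\omega\oplus\cR^0,\qquad\dim G=1+C_{m,n}.
\]
So the given generators are minimal.

The weight zero part of $\cR^0$ is spanned by $x^n-y^m$. The nilradical $\cI/[x^n-y^m]$ therefore has $C_{m,n}$ differential generators. It cannot have fewer, since lifts of its generators together with $x^n-y^m$ generate $\cI$.\qed

\begin{rem}
Every set of differential generators of $\cI$ contains an element with a nonzero component of degree $mn$ and weight $(m-1)(n-1)$. This component lies in $\cR$, so it contains a monomial of type $(0,m)$. The differential order of that generator is therefore at least $(m-1)(n-1)/m$. In particular, no bound on the order is valid for all $m$ and $n$.
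\end{rem}

\section{Other curves and toric hypersurfaces}\label{Other}

\subsection{Weighted homogeneous singularities}
Let $S$ be a finitely generated $\Bbbk$-algebra and let $\cN(S)$ be the nilradical of $J^\infty(S)$. It is a differential ideal, homogeneous for the weight, and it is zero if $S$ is smooth. Let $\cN_d(S)$ be the differential ideal generated by its components of weight at most $d$. Each of these components is a finitely generated $S$-module. Hence $\cN(S)$ is differentially finitely generated if and only if $\cN(S)=\cN_d(S)$ for some $d$.

\begin{lem}\label{etale}
Let $S\to S_1,\dots,S\to S_k$ be \'etale homomorphisms whose spectra cover the spectrum of $S$. Then $\cN(S)$ is differentially finitely generated if and only if every $\cN(S_i)$ is.
\end{lem}
\begin{proof}
One has $J^\infty(S_i)=S_i\otimes_SJ^\infty(S)$, see \cite[Sections 2, 3]{EM}. An \'etale algebra over a reduced ring is reduced, so $\cN(S_i)=S_i\otimes_S\cN(S)$. The extension of a differential ideal is differential, so also $\cN_d(S_i)=S_i\otimes_S\cN_d(S)$. The claim follows from the faithful flatness of $\prod S_i$ over $S$.
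\end{proof}

The next lemma extends the known example $xy=0$ (see \cite[Section 3]{AL}). The functional in its proof is of the kind used in \cite[Section 2]{DFMM}.

\begin{lem}\label{reducible}
Let $f\in\Bbbk[x,y]$ be squarefree, reducible and weighted homogeneous with positive weights. Then $\sqrt{[f]}$ is not finitely generated as a differential ideal.
\end{lem}
\begin{proof}
Write $f=f_1f_2$ with nonconstant factors. For $i=1,2$ let $\gamma_i$ be a monomial parametrization of a component of $f_i=0$, with $\gamma_i(0)=0$. Then $f_2(\gamma_1(v))$ and $f_1(\gamma_2(w))$ are nonzero multiples of $v^a$ and $w^b$ for some $a,b\ge1$.

Suppose that $\sqrt{[f]}$ is differentially generated in weights at most $d$. Let $D$ be the quotient of $\Bbbk[v_0,v_1,\dots,w_0,w_1,\dots]$ by the differential ideal generated by all $v_kw_l$ with $k+l\le d$. Define a differential homomorphism $\psi:\bJ\to D$ by
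\[
(x(s),y(s))\mapsto\gamma_1(v(s))+\gamma_2(w(s)).
\]
Let $g\in\sqrt{[f]}$ have weight at most $d$. The result of this substitution in $g$ vanishes when $v(s)=0$ and when $w(s)=0$. Thus each of its monomials is divisible by some $v_kw_l$ with $k+l\le d$, and $\psi(g)=0$. Consequently $\psi$ kills $\sqrt{[f]}$.

Every arc on $f=0$ over a field lies in one of the curves $f_i=0$. Hence all coefficients of $f_2(x(s),y(s))\,f_1(x(t),y(t))$ belong to $\sqrt{[f]}$. Since $v(s)w(s)=0$ over $D$, we obtain $v(s)^aw(t)^b=0$ in $D[[s,t]]$.

On the other hand, the rule
\[
v(s_1)\cdots v(s_a)\,w(t_1)\cdots w(t_b)\mapsto\prod_{k,l}(s_k-t_l)^{d+1}
\]
defines a functional on polynomials of degree $a$ in the $v_k$ and degree $b$ in the $w_l$. It descends to $D$, because all partial derivatives of order at most $d$ of the right-hand side vanish at $s_1=t_1$. It takes $v(s)^aw(t)^b$ to $(s-t)^{ab(d+1)}\ne0$, a contradiction.
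\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Artin approximation \cite[Corollary 2.6]{Ar}, each singular point of $C$ has an \'etale neighbourhood in common with the origin of a reduced weighted homogeneous plane curve. These model curves are smooth away from the origin. By Lemma \ref{etale}, finite generation holds for $C$ if and only if it holds for all the models. A model with several branches is reducible, and Lemma \ref{reducible} applies. A singular model with one branch is isomorphic to $x^n=y^m$ with coprime $m,n\ge2$, and Theorem \ref{A} applies.
\end{proof}

\subsection{Higher dimensions}
Theorem \ref{A} also gives the relations for a family of non-normal toric hypersurfaces.

\begin{cor}
The ideal of the reduced arc space of the hypersurface
\[
(A_1\cdots A_k)^n=(B_1\cdots B_l)^m
\]
in $\mathbb A^{k+l}$ is differentially generated by the elements in Theorem \ref{A}, with $x=A_1\cdots A_k$ and $y=B_1\cdots B_l$.
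\end{cor}
\begin{proof}
Let $\bJ'$ be the arc ring of $\mathbb A^{k+l}$, viewed as a $\bJ$-algebra by this substitution. The first $N$ coefficients of $A_1(s)\cdots A_k(s)$ are homogeneous polynomials in $kN$ variables. They all vanish exactly when the orders of the $A_i(s)$ add up to at least $N$, which is a condition of codimension $N$. So they form a regular sequence, and the polynomial ring is free over the subring they generate. The same holds for the $B_i$. Passing to the limit, we see that $\bJ'$ is flat over $\bJ$.

It follows that $x_0$ is a non-zero-divisor in $\bJ'/\cI\bJ'$. After inverting $x_0$, the ideal $\cI$ coincides with $[x^n-y^m]$, because $V\setminus0$ is smooth. So the localization of $\bJ'/\cI\bJ'$ is the arc ring of a torus, which is reduced. Thus $\cI\bJ'$ is a radical ideal lying between $[x^n-y^m]\bJ'$ and its radical.
\end{proof}

\section{Examples}\label{Ex}

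\subsection{The ordinary cusp}
Let $(m,n)=(2,3)$. Then $E^0=\Bbbk[\epsilon]/(\epsilon^2)$, with $X^0=s^3-3\epsilon s$ and $Y^0=s^2-2\epsilon$. We find
\[
\rho^0=(x_0^3-y_0^2)+\epsilon\,\big(6x_0^2x_2-3x_0x_1^2-4y_0y_2+2y_1^2\big).
\]
The coefficient of $\epsilon$ equals $\partial^2(x^3-y^2)+4y'^2-9xx'^2$. This proves the corollary stated in the introduction.

Let $\mathcal W$ be the simple $\mathcal W_3$-algebra of central charge $-2$, with Li's filtration. Arakawa and Linshaw \cite{AL} showed that the kernel of the canonical surjection $J^\infty(R)\to\operatorname{gr}\mathcal W$ contains $\omega$ and $4y'^2-9xx'^2$ and is contained in the nilradical. We conclude that $\operatorname{gr}\mathcal W\simeq J^\infty_\red(R)$, as they also expected.

\subsection{Simple singularities}
By Theorem \ref{C}, the simple curve singularities with differentially finitely generated nilradical are $A_{2g}$, $E_6$ and $E_8$. For their standard equations the minimal numbers of generators are $g+1$, $5$ and $7$. For example, $E_6$ corresponds to $(m,n)=(3,4)$. The Hilbert series of $E^0$ is $1+q^2+q^3+q^4+q^6$, so the generators of the nilradical have weights $1,2,3,4,6$.

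For $m=2$ the character can be summed in closed form. The admissible $\alpha\in\Pi_j$ have the generating function $q^{(n+1)\binom j2}/(q)_j$. Multiplying it by $q^j$ counts those with $\ell(\alpha)=j$, and all the others have $\ell(\alpha)=j-1$. Therefore
\[
\ch J^\infty_\red\big(\Bbbk[u^2,u^n]\big)=\sum_{i,j\ge0}z^{2i+nj}\,
\frac{q^{(n+1)\binom j2+i(j-1)}\,(1-q^j+q^{i+j})}{(q)_i(q)_j}.
\]

\subsection{Partition identities}
Let $N_{m,n}(a,d)$ be the number of pairs $(\beta,\alpha)\in\Pi_i\times\Pi_j$, over all $i,j$ with $mi+nj=a$, such that $|\alpha|+|\beta|=d$ and
\[
\alpha_r-\alpha_{r+m-1}\ge n+1,\qquad\beta_k\ge\ell(\alpha)
\]
for all $r$ and $k$ for which these entries exist.

\begin{cor}
For coprime $m,n\ge2$ one has $N_{m,n}(a,d)=N_{n,m}(a,d)$. For $m\ge2$, the number $N_{m,1}(a,d)$ equals the number of partitions of $d$ into at most $a$ parts.
\end{cor}
\begin{proof}
By Theorem \ref{B}, $N_{m,n}(a,d)$ is the dimension of the component of degree $a$ and weight $d$ in the differential subalgebra of $\Bbbk[u_0,u_1,\dots]$ generated by $u_0^m$ and $u_0^n$. This subalgebra is symmetric in $m$ and $n$, and for $n=1$ it is the whole ring.
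\end{proof}

For instance, for $\{m,n\}=\{2,3\}$ and $a=9$ both counts have the generating function $\big(1+\frac{q^4}{1-q}+q^{12}\big)/(q)_3$. For $n=1$ the condition on $\alpha$ is Gordon's difference condition, which appears in the arc space of a fat point \cite{BMS}.

\begin{thebibliography}{DFMM}

\bibitem[AL]{AL} T. Arakawa, A. Linshaw, \emph{Singular support of a vertex algebra and the arc space of its associated scheme}, in: Representations and Nilpotent Orbits of Lie Algebraic Systems, Progr. Math. 330, Birkh\"auser, 2019; arXiv:1804.01287.

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem[B]{B} A. Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. 97 (1999).

\bibitem[BH]{BH} D. Bourqui, M. Haiech, \emph{On the nilpotent functions at a non-degenerate arc}, Manuscripta Math. 165 (2021).

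\bibitem[BMS]{BMS} C. Bruschek, H. Mourtada, J. Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. 30 (2013); arXiv:1101.4950.

\bibitem[CS1]{CS1} M. Mor\'an Ca\~n\'on, J. Sebag, \emph{On the tangent space of a weighted homogeneous plane curve singularity}, J. Korean Math. Soc. 57 (2020).

\bibitem[CS2]{CS2} M. Mor\'an Ca\~n\'on, J. Sebag, \emph{Two algorithms for computing the general component of jet scheme and applications}, J. Symbolic Comput. 113 (2022).

\bibitem[DF]{DF} I. Dumanski, E. Feigin, \emph{Reduced arc schemes for Veronese embeddings and global Demazure modules}, Commun. Contemp. Math. 25 (2023).

\bibitem[DFMM]{DFMM} I. Dumanski, E. Feigin, Ie. Makedonskyi, I. Makhlin, \emph{On reduced arc spaces of toric varieties}, arXiv preprint, 2022.

\bibitem[EM]{EM} L. Ein, M. Musta\c{t}\u{a}, \emph{Jet schemes and singularities}, Proc. Sympos. Pure Math. 80, Part 2, Amer. Math. Soc., 2009.

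\bibitem[FGS]{FGS} B. Fantechi, L. G\"ottsche, D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999).

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{A differential ideal of symmetric polynomials spanned by Jack polynomials at $\beta=-(r-1)/(k+1)$}, Int. Math. Res. Not. (2002), no. 23; arXiv:math/0112127.

\bibitem[G]{G} E. Gorsky, \emph{Arc spaces and DAHA representations}, Selecta Math. 19 (2013); arXiv:1110.1674.

\bibitem[KMSV]{KMSV} M. Kasatani, T. Miwa, A. N. Sergeev, A. P. Veselov, \emph{Coincident root loci and Jack and Macdonald polynomials for special values of the parameters}, Contemp. Math. 417 (2006); arXiv:math/0404079.

\bibitem[KnS]{KnS} F. Knop, S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997).

\bibitem[KS]{KS} K. Kpognon, J. Sebag, \emph{Nilpotency in arc scheme of plane curves}, Comm. Algebra 45 (2017).

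\bibitem[L]{L} H. Levi, \emph{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. 51 (1942).

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Se]{Se} J. Sebag, \emph{Arcs schemes, derivations and Lipman's theorem}, J. Algebra 347 (2011).

\bibitem[SV1]{SV1} A. N. Sergeev, A. P. Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004); arXiv:math-ph/0303025.

\bibitem[SV2]{SV2} A. N. Sergeev, A. P. Veselov, \emph{Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math. 192 (2005); arXiv:math-ph/0307036.

\end{thebibliography}

\end{document}
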